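\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\dx}{\mathsf{x}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$W_p$ stability for Vlasov-Poisson via the Schur test]{Stability estimates for the Vlasov-Poisson system in $p$-Wasserstein distances via the Schur test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 82C40, 82D10, 35B35}

\begin{abstract}
We give a short proof of the $p$-Wasserstein stability estimates of Iacobelli and Junn\'e \cite[Theorems 1.9 and 1.11]{IJ} for the Vlasov-Poisson system with bounded density. It consists of a pointwise inequality for the Coulomb kernel, the Schur test and Gr\"onwall's lemma, and it treats all $1\le p\le+\infty$ at once, on the torus and on the whole space. The statement of \cite[Theorem 1.11]{IJ} needs one correction for $p>2$ and one on the whole space; we show by examples that both are necessary.
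\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
The use of transport distances to compare solutions of Vlasov equations goes back to Dobrushin \cite{Dob}, who treated Lipschitz forces. For the Coulomb force, Loeper \cite{Loep} obtained uniqueness and $W_2$ stability of solutions with bounded density. Miot \cite{Miot}, Holding and Miot \cite{HM}, and Crippa, Inversi, Saffirio and Stefani \cite{CISS} exploited the second-order structure of the characteristics to work with unbounded densities in $W_1$. For bounded densities, \cite{HM} shows that two solutions at initial distance $\delta$ stay close for a time of order $\sqrt{|\log\delta|}$. Iacobelli \cite{Iac} reached this time scale in $W_2$ by introducing kinetic Wasserstein distances, and Iacobelli and Junn\'e \cite{IJ} reached it in $W_p$ for $1<p<+\infty$. Junn\'e and Rege \cite{JR} then extended the method to Yudovich densities.

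For $p>1$, the proofs in \cite{IJ,JR} have two substantial ingredients. One is an $L^p$ version of Loeper's estimate on the difference of the force fields. It rests on the Helmholtz-Weyl decomposition or the Calder\'on-Zygmund inequality, on the existence of optimal maps, and on bounds for displacement interpolants. The other is a nonlinear differential inequality for an implicitly defined distance.

The purpose of this note is to remove both. Loeper's estimate has no logarithmic loss, but in the stability proof it is added to a term that loses a logarithm anyway. If the same loss is allowed in both terms, they can be bounded together by taking absolute values inside the convolution. What remains is a positive symmetric kernel, which the Schur test controls on every $L^p$. Freezing the logarithm at the scale of the initial distance then makes the Gr\"onwall argument linear.

Several elements of this argument are borrowed. Writing both fields as integrals against one coupling is Dobrushin's device, applied to the Coulomb kernel for $p=1$ in \cite{Miot,HM}. Pointwise bounds on differences of singular kernels are standard, and are used with $W_\infty$ by Hauray \cite{Hau}. Weighting positions by the square root of the logarithm of a fixed small scale is due to Lazarovici and Pickl \cite{LP} and Lazarovici \cite{Laz}, who work with cut-off forces.

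\subsection{Definitions and main results}
Throughout, $\X$ is $\T^d=\R^d/\Z^d$ or $\R^d$, and on the torus $|x|$ is the distance from $x$ to the origin.

\begin{definition}
For probability measures $\mu,\nu$ on $\X\times\R^d$ and $1\le p<+\infty$,
\[
W_p^p(\mu,\nu):=\inf_{\pi}\int |x-y|^p+|v-w|^p\,d\pi(x,v,y,w),
\]
the infimum being over all couplings of $\mu$ and $\nu$. Likewise, $W_\infty(\mu,\nu)$ is the infimum of the $\pi$-essential supremum of $\max\{|x-y|,|v-w|\}$.
\end{definition}

With $\sigma=\pm1$, the Vlasov-Poisson system reads
\begin{equation}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,\qquad
\sigma\Delta U=\begin{cases}\rho_f-1&\text{on }\T^d,\\ \rho_f&\text{on }\R^d,\end{cases}\qquad \rho_f:=\int_{\R^d}f\,dv .
\end{equation}
The force is $-\nabla U=K*\rho_f$. On $\R^d$ the kernel $K$ is a multiple of $x/|x|^d$. On $\T^d$ it is smooth away from $0$ and differs from the Euclidean kernel by a smooth function near $0$. All we use about $K$ in the stability proofs is that
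\begin{equation}\label{eq:K}
|K(x)|\le C|x|^{1-d},\qquad |\nabla K(x)|\le C|x|^{-d}\qquad (x\ne0).
\end{equation}

Let $f_1,f_2$ be weak solutions of \eqref{eq:VP} on a bounded interval $[0,T)$, with values in probability measures and with densities $\rho_1,\rho_2$. As in \cite{IJ}, we assume that
\[
A(t):=\|\rho_2(t)\|_{\infty}+\|\rho_1(t)\|_{\infty}^{1/p}\max\{\|\rho_1(t)\|_{\infty},\|\rho_2(t)\|_{\infty}\}^{1-1/p}
\]
is integrable on $[0,T)$. Note that $\|\rho_i(t)\|_\infty\le A(t)$ for $i=1,2$. The forces are then bounded and log-Lipschitz, with constants integrable in time, and $f_i(t)$ is the pushforward of $f_i(0)$ by the flow $(X_i,V_i)$ of
\[
\dot X_i=V_i,\qquad \dot V_i=(K*\rho_i)(t,X_i).
\]
This is the setting of \cite{IJ}; see also \cite[Section 3.2]{Loep}. We write
\[
\bar A:=\max\{1,A\},\qquad a(t):=\int_0^t\bar A(s)\,ds,\qquad L(r):=\log\Big(e+\frac1r\Big).
\]
On the torus $\bar A=A$, because a probability density there has supremum at least $1$.

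\medskip
\noindent{\bf (1) An $L^p$-estimate for the forces along a coupling.}
The following inequality is the only information on the forces that we need.

\begin{proposition}\label{prop:force}
Let $Y_1,Y_2$ be $\X$-valued random variables on a probability space $(\Omega,\pi)$, whose laws have densities $\rho_1,\rho_2$ bounded by $M\ge1$. There is a constant $C_d$, depending only on $d$, such that for all $1\le p\le+\infty$ and $r>0$,
\begin{equation}\label{eq:force}
\big\|(K*\rho_1)(Y_1)-(K*\rho_2)(Y_2)\big\|_{L^p(\pi)}\le C_d\,M\,L(r)\big(\|Y_1-Y_2\|_{L^p(\pi)}+r\big).
\end{equation}
\end{proposition}

It takes the place of the logarithm-free estimate \cite[Proposition 1.8]{IJ}, which we neither use nor reprove.

\medskip
\noindent{\bf (2) The estimate of Loeper type.}
Letting $r$ vary with time in \eqref{eq:force} gives \cite[Theorem 1.9]{IJ}.\footnote{We quote \cite{IJ} in its arXiv version. There the signs in front of $C_{\mathrm L}$ in the hypothesis and in the conclusion are interchanged, so that the displayed bound decreases in time. For the use of $\bar A$ on $\R^d$, see (b) below.}

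\begin{theorem}\label{thm:loeper}
Let $1\le p<+\infty$, $R:=4\sqrt d$ and $\delta:=W_p^p(f_1(0),f_2(0))>0$. There is a constant $C_{\mathrm L}$, depending only on $d$, such that if $\log(R^p/\delta)\ge p\,e^{C_{\mathrm L}a(T)}$, then for $t\in[0,T)$,
\[
W_p^p(f_1(t),f_2(t))\le R^p\exp\Big\{\log\Big(\frac{\delta}{R^p}\Big)\,e^{-C_{\mathrm L}a(t)}\Big\}.
\]
\end{theorem}

\medskip
\noindent{\bf (3) The kinetic estimate via a constant weight.}
Keeping $r$ fixed gives the main result.

\begin{theorem}\label{thm:main}
{\rm(i)} Let $1\le p\le+\infty$, and let $r>0$ satisfy $W_p(f_1(0),f_2(0))\le r$. Then for every $\omega\ge1$ and $t\in[0,T)$,
\begin{equation}\label{eq:linear}
W_p(f_1(t),f_2(t))\le 3\,\omega\, r\,\exp\Big(\omega t+\frac{C_dL(r)}{\omega}\,a(t)\Big).
\end{equation}

{\rm(ii)} Let $1\le p<+\infty$, suppose that $\delta:=W_p^p(f_1(0),f_2(0))\in(0,pe^{-9}]$, and set
\[
q:=\max\{1,p/2\},\qquad \ell:=|\log(\delta/p)|,\qquad \Lambda:=-\log(\delta\,\ell^{\,q}).
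\]
There is a constant $C_{\KW}$, depending only on $p$ and $d$, such that if $\Lambda\ge(C_{\KW}\,a(T)+1)^2$, then for $t\in[0,T)$,
\begin{equation}\label{eq:kinetic}
W_p^p(f_1(t),f_2(t))\le p\exp\Big\{-\big(\sqrt\Lambda-C_{\KW}\,a(t)\big)^2\Big\}.
\end{equation}
For $p>2$, the same statement holds with $q=1$ at all times for which $a(t)\ge\ell^{-1/2}\log\ell$.
\end{theorem}

Part (i) has no smallness assumption. For $\omega=\sqrt{L(r)}$ its right-hand side tends to $0$ with $r$, which covers the case $\delta=0$.

Part (ii) is \cite[Theorem 1.11]{IJ}, with universal constant $c_0=e^{-9}$. There $\Lambda$ is written as $|\log(\delta\ell)|$ and the proof takes place in the regime $\delta\ell<1$, which is automatic for $p\le2$. On the torus and for $p\le2$ the two statements coincide. Otherwise they differ in two places, and in both the statement in \cite{IJ} has to be corrected.
\begin{itemize}
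\item[(a)] For $p>2$, \cite{IJ} has $q=1$ at all times, whereas we obtain this only after the short initial layer $a(t)<\ell^{-1/2}\log\ell$. The discrepancy comes from the bound on the initial kinetic distance in \cite{IJ}, where a weight $|\log\cdot|^{p/2}$ is replaced by $|\log\cdot|$. The exponent $p/2$ also appears in \cite{JR}.
\item[(b)] On $\R^d$, \cite{IJ} has $A$ in place of $\bar A$. The proof there uses $A\ge1$, which may fail on $\R^d$.
\end{itemize}
Remark \ref{rmk:Rd} shows that (b) is necessary, and the next result does the same for (a).

\begin{proposition}\label{prop:sharp}
For $\X=\T^3$ and $\sigma=1$, the first assertion of Theorem \ref{thm:main}{\rm(ii)} becomes false if $q$ is replaced by any number smaller than $p/2$, whatever the constant $C_{\KW}$ and however small $\delta$ is required to be.
\end{proposition}

The stability estimates are proved in Sections \ref{sec:force} and \ref{sec:stab}. Section \ref{sec:examples} contains only the counterexamples.

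\section{An $L^p$-estimate via the Schur test for $1\le p\le+\infty$}\label{sec:force}

In this section $C$ denotes constants that depend only on $d$.

\begin{proof}[Proof of Proposition \ref{prop:force}]
Set $h(y):=|y|^{1-d}/(|y|+r)$. We claim that
\begin{equation}\label{eq:pointwise}
|K(y)-K(z)|\le C\big(|y-z|+r\big)\big(h(y)+h(z)\big)\qquad(y,z\ne0).
\end{equation}
Assume $|y|\le|z|$. By \eqref{eq:K},
\[
|K(y)-K(z)|\le C|y|^{1-d}\qquad\text{and}\qquad |K(y)-K(z)|\le C|y-z|\,|y|^{-d}.
\]
Indeed, the second bound follows from the first if $|y-z|\ge|y|/2$; otherwise the segment from $y$ to $z$ stays at distance at least $|y|/2$ from $0$, and the mean value inequality applies. Adding $r$ times the first bound to $|y|$ times the second proves \eqref{eq:pointwise}. Moreover $h\le1$ outside the unit ball, so polar coordinates give
\begin{equation}\label{eq:h}
\sup_{x\in\X}\,(h*\rho_i)(x)\le CM\int_0^1\frac{ds}{s+r}+1\le CML(r).
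\end{equation}

For $\zeta,\zeta'\in\Omega$, define
\[
k(\zeta,\zeta'):=\sum_{i=1}^2h\big(Y_i(\zeta)-Y_i(\zeta')\big),\qquad g(\zeta):=|Y_1(\zeta)-Y_2(\zeta)|+\frac r2 .
\]
The kernel $k$ is symmetric, and $\int k(\zeta,\zeta')\,d\pi(\zeta')\le\kappa:=CML(r)$ by \eqref{eq:h}. Hence the operator $Sg:=\int k(\cdot,\zeta')g(\zeta')\,d\pi(\zeta')$ satisfies $\|Sg\|_{L^p(\pi)}\le\kappa\|g\|_{L^p(\pi)}$. This is the Schur test: it is clear for $p=+\infty$, while for finite $p$ H\"older's inequality gives $(Sg)^p\le\kappa^{p-1}S(g^p)$ and symmetry gives $\int S(g^p)\,d\pi\le\kappa\int g^p\,d\pi$.

Since $(K*\rho_i)(Y_i(\zeta))=\int K(Y_i(\zeta)-Y_i(\zeta'))\,d\pi(\zeta')$, inequality \eqref{eq:pointwise} yields
\[
\big|(K*\rho_1)(Y_1)-(K*\rho_2)(Y_2)\big|(\zeta)\le C\int k(\zeta,\zeta')\big(g(\zeta)+g(\zeta')\big)\,d\pi(\zeta')\le C(\kappa g+Sg)(\zeta).
\]
Taking $L^p(\pi)$ norms gives \eqref{eq:force}.
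\end{proof}

\begin{remark}
The classical bounds on the force are contained in the above. For a probability density $\rho\le M$ with $M\ge1$, \eqref{eq:K} gives $|K*\rho|\le CM$, while \eqref{eq:pointwise} and \eqref{eq:h} give
\begin{equation}\label{eq:loglip}
|K*\rho(x)-K*\rho(y)|\le CML(r)\big(|x-y|+r\big)\qquad\text{for all }r>0 .
\end{equation}
The choice $r=|x-y|$ is the log-Lipschitz estimate.
\end{remark}

\section{Stability estimates from the $L^p$-estimate}\label{sec:stab}

Let $\pi$ be a coupling of $f_1(0)$ and $f_2(0)$ of finite cost. We regard $(X_i(t),V_i(t))$ as a random variable under $\pi$, with law $f_i(t)$, and set
\begin{gather*}
\dx(t):=\|X_1(t)-X_2(t)\|_{L^p(\pi)},\qquad \dv(t):=\|V_1(t)-V_2(t)\|_{L^p(\pi)},\\
F(t):=\|(K*\rho_1)(t,X_1(t))-(K*\rho_2)(t,X_2(t))\|_{L^p(\pi)}.
\end{gather*}
The characteristic equations and Minkowski's inequality give
\begin{equation}\label{eq:xv}
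\dx(t)\le\dx(0)+\int_0^t\dv\,ds,\qquad \dv(t)\le\dv(0)+\int_0^tF\,ds .
\end{equation}
As $F\le C\bar A$, both $\dx$ and $\dv$ are bounded on $[0,T)$. By Proposition \ref{prop:force}, for almost every $t$ and every $r>0$,
\begin{equation}\label{eq:F}
F(t)\le C_d\,\bar A(t)\,L(r)\big(\dx(t)+r\big).
\end{equation}

\subsection{The estimate of Loeper type}

\begin{proof}[Proof of Theorem \ref{thm:loeper}]
Take $\pi$ optimal and let $y(t):=\delta^{1/p}+\int_0^t(\dv+F)\,ds$. By \eqref{eq:xv},
\[
W_p(f_1(t),f_2(t))\le\big(\dx(t)^p+\dv(t)^p\big)^{1/p}\le y(t).
\]
Apply \eqref{eq:F} with $r=y(t)$. As long as $y\le R/e$ we have $L(y)\le2\log(R/y)$, so $\dot y\le C_{\mathrm L}\bar A\,y\log(R/y)$ with $C_{\mathrm L}:=1+4C_d$. This integrates to
\[
\log\big(R/y(t)\big)\ge\log\big(R/y(0)\big)\,e^{-C_{\mathrm L}a(t)}.
\]
By hypothesis the right-hand side exceeds $1$ for $t<T$. Hence $y<R/e$ on all of $[0,T)$, and the last inequality is the claim.
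\end{proof}

\subsection{The kinetic estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By continuity in $r$ we may assume $W_p(f_1(0),f_2(0))<r$, and choose $\pi$ with $\dx(0),\dv(0)\le r$. Let
\[
u(t):=\omega\big(\dx(t)+r\big)+\dv(t).
\]
Since $\omega\ge1$, we have $W_p(f_1(t),f_2(t))\le u(t)$ and $u(0)\le3\omega r$. By \eqref{eq:xv} and \eqref{eq:F},
\[
u(t)\le u(0)+\int_0^t\Big(\omega+\frac{C_dL(r)}{\omega}\,\bar A(s)\Big)u(s)\,ds,
\]
and Gr\"onwall's lemma gives \eqref{eq:linear}.

(ii) This is a rewriting of (i). Take $r=\delta^{1/p}$ and $\omega=\sqrt\ell/3$, which is admissible because $\ell\ge9$. From $1/r=(e^\ell/p)^{1/p}\le e^\ell$ we get $L(r)\le2\ell$. As $t\le a(t)$, the $p$-th power of \eqref{eq:linear} gives
\[
W_p^p(f_1(t),f_2(t))\le\delta\,\ell^{p/2}\,e^{C\sqrt\ell\,a(t)},
\]
where $C$ now denotes constants depending on $p$ and $d$. If $q=\max\{1,p/2\}$, then $\delta\ell^{p/2}\le e^{-\Lambda}$. If instead $q=1$ and $a(t)\ge\ell^{-1/2}\log\ell$, then $\delta\ell^{p/2}\le e^{-\Lambda}e^{(p/2)\sqrt\ell\,a(t)}$. In both cases
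\[
\ell=\Lambda+\log p+q\log\ell\le\Lambda+\ell/2+C,
\]
so $\ell\le C\Lambda$ when $\Lambda\ge1$. Therefore, for a suitable $C_{\KW}$ and with $b:=C_{\KW}\,a(t)$,
\[
W_p^p(f_1(t),f_2(t))\le e^{-\Lambda+b\sqrt\Lambda}=e^{-\sqrt\Lambda\,(\sqrt\Lambda-b)}\le e^{-(\sqrt\Lambda-b)^2},
\]
the last step because $0\le b\le\sqrt\Lambda$. This proves \eqref{eq:kinetic}.
\end{proof}

\section{Necessity of the two corrections}\label{sec:examples}

\subsection{The exponent $p/2$}
We build a planar steady state whose density is, up to a constant, the checkerboard vorticity of Bahouri and Chemin \cite{BC}. The third velocity component then serves as a label that marks particles without changing the force.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix $q<p/2$ and choose $\beta\in(1/2,1)$ with $p(1-\beta)>q$. For small $\eps>0$, put $N:=|\log\eps|$ and $\tau:=N^{-\beta}$. Implicit constants are independent of $\eps$.

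\emph{The steady state.} On $\T^2$, let $s(x):=\sgn(\sin2\pi x_1\sin2\pi x_2)$. The equation $\Delta U=s$ is solved by
\[
U(x)=-\frac4{\pi^4}\sum_{j,k\ge1\text{ odd}}\frac{\sin2\pi jx_1\,\sin2\pi kx_2}{jk\,(j^2+k^2)} .
\]
This function is even and vanishes on the lines $x_i\in\frac12\Z$. Thus $\nabla U(0)=0$, and $\sgn U=-s$ by the maximum principle. Moreover $-\partial_2U(x_1,0)=\sum_{j\text{ odd}}b_j\sin2\pi jx_1$ with $b_j\asymp j^{-2}$. The terms with $j>1/(4\eps)$ contribute $O(\eps)$ at $x_1=\eps$, and $\sin2\pi j\eps\ge4j\eps$ for the others. Hence
\begin{equation}\label{eq:BC}
-\partial_2U(x_\eps)\gtrsim\eps N,\qquad x_\eps:=(\eps,0).
\end{equation}
Let $f_*$ be the probability measure on $\T^2\times\R^2$ under which $x$ has density $1+s=2\cdot\mathbf 1_{\{U<0\}}$ and, given $x$, the velocity is uniform on the circle $|v|^2=-2U(x)$. It is the weak limit of $(\pi\eta)^{-1}\mathbf 1_{\{|H|\le\eta/2\}}\,dx\,dv$ as $\eta\to0$, where $H:=|v|^2/2+U$. The flow $\Phi_t$ of the force $-\nabla U$ is continuous and preserves $H$ and Lebesgue measure, so it preserves $f_*$. It also commutes with $z=(x,v)\mapsto-z$, a map that leaves $f_*$ invariant.

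\emph{The two solutions.} Let $B_1:=\{(x,v):|x-x_\eps|\le\eps^2\}$ and $B_2:=-B_1$. Both have $f_*$-measure $m=\pi\eps^4$, and $|v|^2=2|U(x)|\lesssim\eps^2$ at $f_*$-almost every point of either set. Let $z$ have law $f_*$, and let $x_3$ be uniform on $\T$ and independent of $z$. Define $f_i(t)$ as the law of the particle with planar coordinates $\Phi_t(z)$, third position $x_3$, and third velocity $v_3=\mathbf 1_{B_i}(z)$. Its density is $1+s(x_1,x_2)$ at all times. Since $x_3+tv_3$ is again uniform and independent of $z$, each $f_i$ solves \eqref{eq:VP} on $\T^3$ with $\sigma=1$, and $A\equiv4$.

Coupling $z$ with $-z$ on $B_1\cup B_2$, and with itself elsewhere, shows that $\delta\lesssim m\eps^p$. In the other direction, any coupling must either change the label of a particle with $v_3=1$, at cost at least $1$, or pair it with another such particle. So if the parts of $f_1(t)$ and $f_2(t)$ with $v_3=1$ are at distance at least $\gamma\le1$ in position or in velocity, then
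\begin{equation}\label{eq:lower}
W_p^p(f_1(t),f_2(t))\ge m\gamma^p .
\end{equation}
At $t=0$ this applies with $\gamma=\eps$, whence $\delta\asymp\eps^{p+4}$.

\emph{Separation of the velocities.} By \eqref{eq:loglip} with $r=\eps^2$,
\[
|\nabla U(x)-\nabla U(y)|\lesssim N\big(|x-y|+\eps^2\big),
\]
and in particular $|\nabla U|\lesssim\eps N$ on $\{|x|\le2\eps\}$. Consider a trajectory starting in $B_1$ with speed $O(\eps)$. As long as $t\le\tau$ and $|X(t)|\le2\eps$,
\[
|X(t)-x_\eps|\lesssim\eps^2+\eps\tau+\eps N\tau^2=o(\eps),
\]
because $\beta>1/2$. This bound therefore holds on all of $[0,\tau]$, where it gives $\nabla U(X(t))=\nabla U(x_\eps)+o(\eps N)$. By \eqref{eq:BC} and $\beta<1$, the second velocity component at time $\tau$ is $\gtrsim\eps N^{1-\beta}$. For trajectories starting in $B_2$ it has the opposite sign. Now \eqref{eq:lower} yields
\[
W_p^p(f_1(\tau),f_2(\tau))\gtrsim N^{p(1-\beta)}\,\delta .
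\]
On the other hand, $\ell\asymp\Lambda\asymp N$. The hypotheses of Theorem \ref{thm:main}(ii) hold with $T=1$ for small $\eps$, and the right-hand side of \eqref{eq:kinetic} at time $\tau$ is at most $p\,\delta\,\ell^{q}e^{8C_{\KW}\tau\sqrt\Lambda}\lesssim N^q\delta$. As $p(1-\beta)>q$, estimate \eqref{eq:kinetic} fails for small $\eps$.
\end{proof}

\begin{remark}
These solutions are singular measures, but the failure persists for bounded, compactly supported functions. Let $\theta(y):=\max\{-1,\min\{1,y\}\}$. For small $\eta$, the Dirichlet problem $-\Delta\psi=\theta(2\psi/\eta)$ on $(0,\frac12)^2$ has a solution between the subsolution $(8\pi^2)^{-1}\sin2\pi x_1\sin2\pi x_2$ and the supersolution $-U$. Let $U_\eta$ be the extension of $-\psi$ to $\T^2$ that is odd in each variable. Then $(\pi\eta)^{-1}\mathbf 1_{\{|\,|v|^2/2+U_\eta|\le\eta/2\}}$ has density $1-\theta(2U_\eta/\eta)=1+\Delta U_\eta$, so it is a steady state. As $\eta\to0$, $\Delta U_\eta\to s$ boundedly and almost everywhere. Hence $U_\eta\to U$ in $C^1$, the flows converge locally uniformly, and the steady states converge weakly to $f_*$. Repeat the construction with these states, adding to $v_3$ an independent variable uniform on $[0,\eta]$. For fixed $\eps$, the resulting bounded solutions have $A\le4$ and converge to $f_i(t)$ in $W_p$ for every $t$. They therefore violate the estimate when $\eta$ is small.
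\end{remark}

\subsection{The whole space}

\begin{remark}\label{rmk:Rd}
On $\R^d$ one cannot replace $\bar A$ by $A$ in \eqref{eq:kinetic}. Take a smooth, compactly supported solution on a short time interval, with characteristics $X(t)$. For $\mu\ge1$, the curves $\mu X(\mu^{-d/2}t)$ are the characteristics of a solution $f_1$ that lives for a time of order $\mu^{d/2}$ and has density $O(\mu^{-d})$. For $w\in\R^d$, the Galilean boost $f_2(t,x,v):=f_1(t,x-tw,v-w)$ is also a solution, and
\[
W_p^p(f_1(t),f_2(t))=|w|^p(1+t^p).
\]
Here translation gives the upper bound, and Jensen's inequality applied to the means gives the lower bound. Fix a small $w\neq0$, so that $\delta=|w|^p$. Then fix $t<T$ with $t^p>p\,\ell^q$, and let $\mu\to+\infty$. Since $\int_0^TA\to0$, estimate \eqref{eq:kinetic} with $A$ in place of $\bar A$ would give $1+t^p\le p\,\ell^q$, a contradiction.
\end{remark}

\end{document}
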